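\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\Rlay}{\mathcal R_{\mathrm{lay}}}
\newcommand{\mE}{\mathbb E}

\begin{document}

\begin{center}
{\Large\bf Symmetric Multilevel Diversity Coding with Arbitrary Secrecy Thresholds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Symmetric multilevel diversity coding with $L$ encoders is considered under arbitrary threshold secrecy constraints. A message of level $\alpha$ must be recoverable from any $\alpha$ shares, and prescribed groups of messages must be hidden from prescribed numbers of shares. The minimum sum rate and the minimum key rate are determined for every instance, and one linear code attains both. This settles the sum-rate problem of weakly secure symmetric multilevel diversity coding, and gives the optimal information ratio of weakly secure multi-threshold secret sharing. The scheme stacks erasure-coded layers that are not tied to messages, so that whatever an eavesdropper misses in a layer protects all messages of the same or a higher level. The layer sizes are eliminated by induction on the level, which yields an explicit recursion. The converse reads feasible layer sizes off the entropies of an arbitrary code. The entire rate region is also found for three encoders, and for any number of encoders when secrecy is required at one common threshold or just below the decoding level. With four or more encoders, layered codes are shown not to give the entire region in general.
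\end{abstract}

\section{Introduction}

When data of unequal importance are spread over several disks or links, the most important part should survive the loss of the most shares. Some shares may also fall into the wrong hands, and the parts may differ in how well they must be hidden. Multilevel diversity coding models the first requirement, and secret sharing \cite{Shamir,BM,Yamamoto} models the second.

The basic model is symmetric multilevel diversity coding (SMDC) \cite{RYH}, also known as priority encoding transmission \cite{PET}. Independent messages $M_1,\ldots,M_L$ are encoded into $L$ shares, any $\alpha$ of which must determine $M_1,\ldots,M_\alpha$. Yeung and Zhang \cite{YZ} proved that encoding the messages separately, which is called superposition coding, achieves the entire rate region. Superposition coding remains optimal if all messages must be jointly hidden from any $N$ shares. This was shown for the sum rate in \cite{BLLLM} and for the whole region in \cite{JML}.

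The picture changes when the secrecy threshold depends on the message. In \emph{weakly secure} SMDC, each $M_\alpha$ on its own must be hidden from any $N_\alpha<\alpha$ shares, so one message can serve as a key for another. Guo, Tian, Liu and Yeung \cite{GTLY} determined exactly when superposition coding still minimizes the sum rate. They also found the rate region when $N_\alpha=\alpha-1$ up to some level and $N_\alpha=0$ above it. The sliding pattern $N_\alpha=(\alpha-s)^+$ was studied in \cite{Sliding}, which gives the region for $s=1$ and for $(L,s)=(3,2)$, together with sum-rate results for that pattern. A parallel line of work in cryptography concerns multi-secret sharing \cite{BDDGV,HRS}. For many secrets with ordinary thresholds, each hidden individually, Wu, Liu and Kang \cite{WLK} found the average information ratio and the randomness ratios, but found the information ratio only in special cases. To our knowledge, both the minimum sum rate for general $(N_1,\ldots,N_L)$ and this information ratio have remained open.

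In this paper, we solve both problems with an idea that Zou, Liang, Lai, Poor and Shamai \cite{ZLLPS} developed for the degraded broadcast channel with secrecy outside a bounded range. In their scheme, a lower layer that an eavesdropper cannot decode acts as randomness for the higher messages (embedded coding), and the protected part of a layer can be credited to a higher message (rate sharing). The secure rate is then a sum, over the layers, of what the eavesdropper misses in each layer. They remove the auxiliary rates one level at a time, and their converse cancels terms between adjacent levels.

More formally, we allow any number of messages at each level and any list of constraints of the form ``this group of messages is hidden from any $t$ shares''. Theorem~\ref{thm:sum} gives the minimum sum rate and the minimum key rate for all such lists. Theorem~\ref{thm:region} gives the entire rate region for a class that contains the cases solved for general $L$ in \cite{YZ,JML,GTLY,Sliding}. We also find the region for every instance with three encoders. We do not determine the entire region for arbitrary constraints when $L\ge4$, and we show that it requires codes of a different kind.

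Three difficulties separate this problem from the broadcast problem. (1) The eavesdroppers are not ordered. There are $\binom Lt$ of them for the threshold $t$, and one code must defeat them all. (2) The groups may overlap arbitrarily, and the same symbols may serve as keys for several messages at once. Listing which message encrypts which is therefore impractical. (3) The answer is piecewise linear with many pieces, and each piece needs its own entropy inequality.

Our solution has four ingredients. (1) We detach messages from layers. Each message symbol is a generic linear form in all the layers that its decoders can recover. Generic precoding of this kind is familiar from weakly secure network coding \cite{BN}. (2) We eliminate the layer sizes inductively. (3) We prove all the converse inequalities at once, by extracting layer sizes from the average entropies of a given code. Writing a symmetric entropy profile as a sum of uniform matroids is a known device \cite{Han,CY,FHKP}. The step we add is that a message of level $k$ cannot draw secrecy from the layers above $k$. (4) For unequal rates, we subtract the layers that secrecy forces and apply the subset inequalities of \cite{YZ,JML} to what is left.

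Section~\ref{sec:model} defines the model, and Section~\ref{sec:examples} treats three and four encoders. Section~\ref{sec:main} states the results for arbitrary $L$, Section~\ref{sec:ext} gives two extensions, and Section~\ref{sec:con} concludes. The proofs are in the appendices.

\section{System Model}\label{sec:model}

Let $[L]=\{1,\ldots,L\}$ index the encoders, and let a finite set $\cI$ index the messages. Message $i$ has rate $m_i\ge0$ and level $\alpha_i\in[L]$. For $\cG\subseteq\cI$, write
\[
m(\cG)=\sum_{i\in\cG}m_i,\qquad \cG_k=\{i\in\cG:\alpha_i\le k\},\qquad \mu_k=m(\cI_k).
\]
A \emph{secrecy structure} $\cS$ is a set of pairs $(\cG,t)$ with $\emptyset\ne\cG\subseteq\cI$ and $0\le t<\alpha_i$ for all $i\in\cG$. We always include the pair $(\cI,0)$, which imposes nothing. Logarithms are to base two.

A code of length $n$ has the following parts:
\begin{itemize}
\item messages $M_i\in\mathcal M_i$ and a key $K\in\mathcal K$, all independent and uniform, where the key is known only to the encoders;
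\item $L$ encoders, of which the $l$-th maps $(M_\cI,K)$ to a share $W_l\in\mathcal W_l$;
\item for each nonempty $B\subseteq[L]$, a decoder that maps $W_B$ to an estimate of all messages of level at most $|B|$.
\end{itemize}
A tuple $(R_0,R_1,\ldots,R_L)$ is \emph{achievable} if there is a sequence of codes with
\[
\tfrac1n\log|\mathcal M_i|\to m_i,\qquad \limsup\tfrac1n\log|\mathcal K|\le R_0,\qquad \limsup\tfrac1n\log|\mathcal W_l|\le R_l,
\]
for which every decoder has vanishing error probability and
\begin{equation}\label{eq:secrecy}
\tfrac1n I(M_\cG;W_A)\to0\qquad\text{for all }(\cG,t)\in\cS\text{ and }|A|=t .
\end{equation}
The \emph{rate region} $\cR$ is the set of $(R_1,\ldots,R_L)$ that are achievable with some $R_0$. All our codes have zero error and zero leakage, so the results also hold under these stricter requirements.

Weakly secure SMDC is the case $\cI=[L]$, $\alpha_i=i$, with the pairs $(\{i\},N_i)$. The pairs $(\{i,\ldots,L\},i-2)$ give the analogue of the secrecy requirement in \cite{ZLLPS}.

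The answers depend on $\cS$ only through the \emph{demands}
\begin{equation}\label{eq:demand}
b_{t,k}=\max\{m(\cG_k):(\cG,t)\in\cS\},\qquad 0\le t<k\le L,
\end{equation}
where an empty maximum is zero. Thus $b_{t,k}$ is the largest rate that must be jointly hidden from $t$ shares and recovered from $k$ shares. In particular, $b_{0,k}=\mu_k$.

\section{Motivating Examples}\label{sec:examples}

Both examples are phrased in terms of layers. Let $S\subseteq[L]$ and $1\le d\le|S|$. A \emph{layer} $(S,d)$ is a polynomial of degree less than $d$ over a finite field. Each encoder $l\in S$ stores its value at a point $\xi_l$, and these points are distinct. Any
\[
\kappa(S,d)=d+L-|S|
\]
shares determine the layer, and we call this number its level. A set $A$ of shares misses $(d-|A\cap S|)^+$ of its $d$ dimensions. If layer $(S,d)$ is used at rate $x_{S,d}\ge0$, then the total that $A$ misses in the layers of level at most $k$ is
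\begin{equation}\label{eq:u}
u_k(A)=\sum_{(S,d):\,\kappa(S,d)\le k}(d-|A\cap S|)^+\,x_{S,d}.
\end{equation}
Let $\Rlay$ be the set of $(R_1,\ldots,R_L)$ for which some $x\ge0$ satisfies
\begin{equation}\label{eq:lay}
R_l\ge\sum_{(S,d):\,l\in S}x_{S,d}\quad(l\in[L]),\qquad
u_k(A)\ge b_{t,k}\quad(|A|=t<k\le L).
\end{equation}
Appendix~\ref{app:ach} shows that $\Rlay\subseteq\cR$.

\subsection{Lessons Learned from $L=3$}

Let $M_2=(a_0,a_1)$ have level 2 and no secrecy requirement. Let $M_3=(c_0,c_1,c_2)$ have level 3 and be hidden from any one share. Superposition coding stores $1+3/2$ symbols per encoder. Two symbols suffice if encoder $l$ stores
\[
a_0+\xi_la_1\qquad\text{and}\qquad (c_0-a_1)+\xi_lc_1+\xi_l^2c_2 .
\]
A single share misses one dimension of the first layer and two of the second, and all three dimensions are credited to $M_3$. With three encoders, nothing more is ever needed.

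\begin{proposition}\label{prop:three}
For $L=3$ and every secrecy structure, $\cR=\Rlay$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:props}.
\end{proof}

\subsection{Lessons Learned from $L=4$}

Consider weakly secure SMDC with
\begin{equation}\label{eq:ex4}
L=4,\qquad (m_1,m_2,m_3,m_4)=(0,1,1,1),\qquad (N_2,N_3,N_4)=(0,1,2).
\end{equation}
Work over $\mathbb F_4$, fix $\xi\notin\{0,1\}$, and let
\begin{equation}\label{eq:code4}
\begin{aligned}
W_1&=M_3+M_2, & W_3&=(M_2,\;K),\\
W_2&=M_3+\xi M_2,\qquad & W_4&=(M_2,\;K+M_3+M_4).
\end{aligned}
\end{equation}
Encoders 1 and 2 both carry the higher message $M_3$, but it cancels when they decode $M_2$. Layered codes cannot imitate this.

\begin{proposition}\label{prop:four}
For the instance \eqref{eq:ex4}, $(1,1,2,2)\in\cR$, whereas every point of $\Rlay$ has $R_1+R_2\ge9/4$. For every $L\ge4$ there is an instance with $\cR\ne\Rlay$.
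\end{proposition}
\begin{proof}
See Appendix~\ref{app:props}.
\end{proof}

Thus the optimality of layers cannot be taken for granted beyond three encoders. The code \eqref{eq:code4} uses unequal rates, and its secrecy thresholds lie two below the decoding levels. The next section shows that layers are optimal for every $L$ if we ask for the sum rate, or if the individual thresholds lie one below the decoding levels.

\section{Main Results}\label{sec:main}

\subsection{Minimum Sum Rate and Key Rate}

Define $x_1^*,\ldots,x_L^*$ successively by
\begin{equation}\label{eq:rec}
x_k^*=\max_{0\le t<k}\ \frac1{k-t}\Big(b_{t,k}-\sum_{j<k}(j-t)^+x_j^*\Big)^+ .
\end{equation}

\begin{theorem}\label{thm:sum}
For any $L$, any messages and any secrecy structure, every achievable tuple satisfies
\begin{equation}\label{eq:main}
\sum_{l=1}^LR_l\ge L\sum_{k=1}^Lx_k^*,\qquad R_0\ge\sum_{k=1}^Lk\,x_k^*-\mu_L .
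\end{equation}
Both bounds are attained simultaneously, with $R_1=\cdots=R_L$, by linear codes with zero error and zero leakage.
\end{theorem}
\begin{proof}
Achievability is proved in Appendix~\ref{app:ach}, and the converse in Appendices~\ref{app:elim} and~\ref{app:conv}.
\end{proof}

The recursion has a direct reading. Let $x_j$ be the rate of the layer $([L],j)$. Any $t$ shares miss $(j-t)^+$ dimensions of this layer, so the demands are met when
\begin{equation}\label{eq:lp}
\sum_{j\le k}(j-t)^+x_j\ge b_{t,k},\qquad 0\le t<k\le L .
\end{equation}
At each level, \eqref{eq:rec} adds the least amount that covers what the lower layers leave unmet.

\begin{corollary}\label{cor:ws}
The minimum sum rate of weakly secure SMDC is $L\sum_kx_k^*$, where
\[
x_k^*=\max\bigg\{0,\ \frac{\sum_{i\le k}m_i-\sum_{j<k}j\,x_j^*}{k},\ \frac{m_k-\sum_{j<k}(j-N_k)^+x_j^*}{k-N_k}\bigg\}.
\]
\end{corollary}
\begin{proof}
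The pair $(\{i\},N_i)$ with $i<k$ is already satisfied at level $i$, so it contributes nothing to \eqref{eq:rec} at level $k$.
\end{proof}

For the instance \eqref{eq:ex4}, this gives $x^*=(0,\frac12,\frac13,\frac13)$. The minimum sum rate is $14/3$ and the minimum key rate is $1/3$, against $6$ and $3/2$ for superposition coding.

Next consider multi-threshold secret sharing with weak security. There are $n_k$ independent secrets of threshold $k$. Each is determined by any $k$ shares and is independent of any $k-1$ shares. The information ratio of a scheme is $\max_lH(W_l)/\min_iH(M_i)$.

\begin{corollary}\label{cor:ms}
The optimal information ratio is $\sum_{k=1}^L(Y_k-Y_{k-1})/k$, where
\[
Y_k=\max_{0\le j\le k}\Big\{\sum_{i\le j}n_i+\sum_{j<i\le k,\ n_i>0}i\Big\}.
\]
\end{corollary}
\begin{proof}
For secrets of unit rate, put $Y_k=\sum_{j\le k}jx_j^*$. Then \eqref{eq:rec} reads $Y_k=\max\{Y_{k-1}+k\mathbf 1_{\{n_k>0\}},\mu_k\}$, whose solution is the stated formula. The $x_k^*$ are rational, so a finite code attains the ratio.

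The converse in Appendix~\ref{app:conv} applies to a single exact scheme, with $m_i=H(M_i)$ and $R_l=H(W_l)$. After scaling so that $\min_im_i=1$, the demands are at least those for unit secrets. Hence no scheme does better.
\end{proof}

\subsection{Rate Region}

Fix $0\le N<L$. Suppose that $\cS$ consists of $(\cI,0)$, the pair $(\cI,N)$, and any number of \emph{sharp} pairs. A pair $(\cG,k-1)$ is sharp if all messages in $\cG$ have level $k$. Let $\beta_k$ be the largest $m(\cG)$ among the sharp pairs of level $k$, or zero if there is none. For $N\le k\le L$, set
\[
\tilde\mu_k=\mu_k-\sum_{N<j\le k}(j-N)\beta_j,\qquad \hat\mu_k=\max_{N\le j\le k}\tilde\mu_j .
\]
All levels exceed $N$, so $\tilde\mu_N=\hat\mu_N=0$. For $\lambda\in\mathbb R_+^L$, let $\Lambda_j$ be the sum of the $L-j$ smallest entries of $\lambda$, and let
\begin{equation}\label{eq:g}
g_d=\min_{0\le j<d}\frac{\Lambda_j}{d-j},\qquad d\in[L].
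\end{equation}

\begin{theorem}\label{thm:region}
For such a secrecy structure, $\cR=\Rlay$. This region consists of the tuples that satisfy, for all $\lambda\in\mathbb R_+^L$,
\begin{equation}\label{eq:region}
\sum_{l=1}^L\lambda_lR_l\ \ge\ \Lambda_0\sum_{k=1}^L\beta_k+\sum_{k=N+1}^Lg_{k-N}\,(\hat\mu_k-\hat\mu_{k-1}).
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:region}.
\end{proof}

The first term is a cost that every encoder must pay for the sharp pairs. The layers bought at this cost have spare room for other messages, and the second term pays for what does not fit. Without sharp pairs, we recover \cite{YZ} for $N=0$ and \cite{JML} for $N>0$. For $N=0$, the theorem covers weakly secure SMDC with $N_\alpha\in\{0,\alpha-1\}$ in any order, whereas \cite{GTLY} requires the secure messages to come first. It also gives the full region of share sizes in the setting of Corollary~\ref{cor:ms}.

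\subsection{Achievable Scheme}

\textbf{Layers and embedded coding.} The shares are formed from layers whose coefficients are jointly uniform. An eavesdropper is left uncertain about part of each layer. It does not matter whether that part carries a key or another message.

\textbf{Rate sharing.} A symbol of a level-$k$ message may be any linear form in the layers of level at most $k$. We choose these forms generically. Then each group of messages has the use of all of $u_k(A)$, for every eavesdropper $A$ simultaneously. In \cite{ZLLPS}, rate is shared between adjacent levels. Here a layer is shared with every higher level, and different groups reuse the same missed dimensions.

\textbf{Elimination by induction.} The constraints \eqref{eq:lp} are triangular. Any surplus in layer $k$ can be moved to layer $k+1$, which stores the same number of dimensions more cheaply and hides them better. Doing this for $k=1,2,\ldots$ in turn leads to \eqref{eq:rec}.

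\section{Extension to More General Cases}\label{sec:ext}

Theorem~\ref{thm:sum} extends to partial secrecy. Attach an allowance $\ell\ge0$ to each pair, with $\ell=0$ for $(\cI,0)$, and replace \eqref{eq:secrecy} by $\limsup\frac1nI(M_\cG;W_A)\le\ell$. Then the bounds \eqref{eq:main} remain valid and simultaneously achievable, with $m(\cG_k)$ in \eqref{eq:demand} replaced by $(m(\cG_k)-\ell)^+$. The converse is unchanged, because \eqref{eq:p3} holds with the new demands. The change to the code is given at the end of Appendix~\ref{app:ach}.

The shares may also be sent over $L$ independent discrete memoryless channels, each of capacity $C$, with decoders and eavesdroppers observing subsets of the outputs. The secrecy capacity region is then $\{(m_i):\sum_kx_k^*\le C\}$. For achievability, send each share with its own channel code. An eavesdropper's outputs reveal no more than the corresponding shares.

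For the converse, replace $H(W_A|M_{\cI_k})$ in \eqref{eq:fk} by $I(X^n;Y_A^n|M_{\cI_k})$, where $X^n$ collects all channel inputs. This is a polymatroid in $A$, because the outputs are independent given $X^n$. We have $f(l)\le C$, and $f(A)-f_k(A)$ is the limit of $\frac1nI(M_{\cI_k};Y_A^n)$. So \eqref{eq:p2} and \eqref{eq:p3} hold, and the sum-rate argument applies as written.

\section{Conclusion}\label{sec:con}

We have determined the minimum sum rate and key rate of symmetric multilevel diversity coding under arbitrary threshold secrecy constraints. For these two quantities, embedded coding and rate sharing across polynomial layers capture every possible saving. The same codes give the entire rate region for three encoders, and for sharp constraints on top of a common threshold. They do not give it in general, and the region for arbitrary constraints with four or more encoders remains open.

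\appendix
\bigskip
\noindent{\Large\bf Appendix}

\section{Achievability Proof of Theorem \ref{thm:sum}}\label{app:ach}

We show that any $x\ge0$ satisfying \eqref{eq:lay} gives zero-error, zero-leakage linear codes with key rate $\sum d\,x_{S,d}-\mu_L$. Theorem~\ref{thm:sum} follows by taking $x_{[L],k}=x_k^*$ and no other layers, since $x^*$ satisfies \eqref{eq:lp}.

\emph{Layers:} Fix a field of size $q=2^w>2^L|\cS|$. Use $\lceil nx_{S,d}/w\rceil$ copies of layer $(S,d)$, and let message $i$ consist of $n_i=\lfloor nm_i/w\rfloor$ field symbols.

Let $V$ be the space of linear forms in the coefficients of all copies. Let $V_k$ consist of the forms that involve only copies of level at most $k$, and let $E_A$ be the span of the forms stored by the encoders in $A$. By interpolation, $V_k\subseteq E_A$ whenever $|A|\ge k$. Both $V_k$ and $E_A$ are direct sums over the copies. Hence, for $(\cG,t)\in\cS$ and $|A|=t<k$,
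\begin{equation}\label{eq:dim}
\dim(V_k+E_A)-\dim E_A\ \ge\ \frac nw\,u_k(A)\ \ge\ \sum_{i\in\cG_k}n_i .
\end{equation}

\emph{Choice of forms:} We assign a form to each message symbol, in nondecreasing order of level. Consider a symbol of a message $i$ of level $k$. For each $(\cG,t)\in\cS$ with $i\in\cG$ and each $A$ with $|A|=t$, let $Q$ be the span of $E_A$ and the forms already assigned to $\cG$.

Fewer than $\sum_{i'\in\cG_k}n_{i'}$ forms have been assigned to $\cG$. So \eqref{eq:dim} shows that $Q\cap V_k$ is a proper subspace of $V_k$. There are fewer than $q$ such subspaces, and each contains at most a fraction $1/q$ of $V_k$. We choose a form in $V_k$ outside all of them.

At the end, for every $(\cG,t)\in\cS$ and $|A|=t$, the forms of $\cG$ are linearly independent modulo $E_A$. The pair $(\cI,0)$ shows that all assigned forms are linearly independent.

\emph{Encoding:} Complete the assigned forms to a basis of $V$. Set each assigned form equal to its message symbol, and each remaining basis form equal to a key symbol. This determines the coefficients and makes them uniform. The share rates tend to the sums in \eqref{eq:lay}, and the key rate tends to $\sum d\,x_{S,d}-\mu_L$.

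\emph{Decoding:} Any $k$ shares determine every form in $V_k$, and hence every message of level at most $k$.

\emph{Analysis of secrecy:} Two families of linear forms in a uniform vector are independent if their spans meet only in zero. Hence $I(M_\cG;W_A)=0$ for $(\cG,t)\in\cS$ and $|A|=t$.

\emph{Partial secrecy:} With allowances, choose each form outside those subspaces $Q$ that do not contain $V_k$. Fix a pair $(\cG,t)$ with allowance $\ell$, and a set $A$ of size $t$. The leakage, in symbols, is the number of forms of $\cG$ that fell in their subspace $Q$. If there are any, let $k$ be the level of the last one. At that moment $Q\supseteq V_k$, so at least $\frac nwu_k(A)$ earlier forms of $\cG_k$ had fallen outside their subspaces. The leakage is therefore at most $\sum_{i\in\cG_k}n_i-\frac nwu_k(A)\le n\ell/w$ symbols.

\section{Inductive Elimination of the Layer Sizes}\label{app:elim}

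\begin{lemma}\label{lem:elim}
If $x\ge0$ satisfies \eqref{eq:lp}, then $\sum_jx_j\ge\sum_jx_j^*$ and $\sum_jjx_j\ge\sum_jjx_j^*$.
\end{lemma}
\begin{proof}
We transform $x$ into $x^*$ one coordinate at a time, keeping \eqref{eq:lp} and never increasing either sum. Suppose that $x_j=x_j^*$ for all $j<k$. Then $x_k\ge0$ and the constraints of level $k$ say exactly that $x_k\ge x_k^*$. Put $\delta=x_k-x_k^*$ and lower $x_k$ to $x_k^*$. If $k=L$, we are done.

If $k<L$, also add $k\delta/(k+1)$ to $x_{k+1}$. Then $\sum_jjx_j$ is unchanged and $\sum_jx_j$ does not increase. The constraints of level at most $k$ still hold. In a constraint of higher level, the left side changes by
\[
k\delta\Big[\frac{(k+1-t)^+}{k+1}-\frac{(k-t)^+}{k}\Big]\ge0,
\]
because $(j-t)^+/j$ is nondecreasing in $j$. This completes the induction step.
\end{proof}

\section{Converse Proof of Theorem \ref{thm:sum}}\label{app:conv}

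A polymatroid on $[L]$ is a nondecreasing submodular set function $\psi$ with $\psi(\emptyset)=0$. We write $\psi(B|A)=\psi(A\cup B)-\psi(A)$, and omit braces around single elements.

Take a sequence of codes that achieves $(R_0,\ldots,R_L)$. Pass to a subsequence along which all the limits
\begin{equation}\label{eq:fk}
f_k(A)=\lim\tfrac1nH(W_A|M_{\cI_k}),\qquad 0\le k\le L,\ A\subseteq[L],
\end{equation}
exist, and put $f=f_0$. Each $f_k$ is a polymatroid, and $f(A)-f_k(A)$ is the limit of $\frac1nI(M_{\cI_k};W_A)$. We have
\begin{align}
f(l)\le R_l,\qquad f([L])&\le\mu_L+R_0,\label{eq:p1}\\
f(B)-f_k(B)&=\mu_k&&\text{for }|B|\ge k,\label{eq:p2}\\
0\le f(A)-f_k(A)&\le\mu_k-b_{t,k}&&\text{for }|A|=t<k.\label{eq:p3}
\end{align}
Here \eqref{eq:p1} holds because the shares are functions of the messages and the key, and \eqref{eq:p2} is Fano's inequality. For \eqref{eq:p3}, note that each $(\cG,t)\in\cS$ gives
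\[
H(M_{\cI_k}|W_A)\ge H(M_{\cG_k}|W_A)\ge n\,m(\cG_k)-o(n).
\]

We use two consequences. First, \eqref{eq:p2} gives
\begin{equation}\label{eq:agree}
f_k(l|B)=f(l|B)\qquad\text{for }|B|\ge k .
\end{equation}
Second, subtracting \eqref{eq:p3} from \eqref{eq:p2} gives
\begin{equation}\label{eq:key}
b_{t,k}\le f(B|A)-f_k(B|A)\qquad\text{for }A\subseteq B,\ |A|=t<k\le|B| .
\end{equation}

For a polymatroid $\psi$, let $\bar\psi(j)$ be its average over the sets of size $j$. If $\pi$ is a uniformly random ordering of $[L]$, then
\[
\bar\psi(j+1)-\bar\psi(j)=\mE\,\psi(\pi_{j+1}|\{\pi_1,\ldots,\pi_j\}).
\]
These increments are nonnegative. They are nonincreasing in $j$, as one sees by dropping $\pi_1$ from the conditioning set. Define
\[
s_j=\bar f(j+1)-\bar f(j)\quad(0\le j<L),\qquad s_L=0,\qquad x_j=s_{j-1}-s_j\quad(1\le j\le L).
\]
Then $x\ge0$, and \eqref{eq:p1} gives
\begin{equation}\label{eq:costs}
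\sum_jx_j=s_0\le\frac1L\sum_{l=1}^LR_l,\qquad \sum_jjx_j=\sum_{j=0}^{L-1}s_j=f([L])\le\mu_L+R_0 .
\end{equation}

We claim that $x$ satisfies \eqref{eq:lp}. Fix $t<k$. If $k<L$, then \eqref{eq:agree} shows that the increment of $\bar f_k$ from $k$ to $k+1$ equals $s_k$. All earlier increments of $\bar f_k$ are at least as large, so
\begin{equation}\label{eq:refund}
\bar f_k(k)-\bar f_k(t)\ge(k-t)s_k .
\end{equation}
This also holds for $k=L$, where $s_L=0$. Now average \eqref{eq:key} over the pairs $A\subset B$ with $|A|=t$ and $|B|=k$:
\begin{align*}
b_{t,k}&\le\bar f(k)-\bar f(t)-\big[\bar f_k(k)-\bar f_k(t)\big]\\
&\overset{(a)}{\le}\sum_{j=t}^{k-1}(s_j-s_k)
\overset{(b)}{=}\sum_{j=t+1}^k(j-t)x_j .
\end{align*}
Step $(a)$ uses \eqref{eq:refund}, and step $(b)$ uses $s_j-s_k=x_{j+1}+\cdots+x_k$. This proves the claim. Lemma~\ref{lem:elim} and \eqref{eq:costs} now give \eqref{eq:main}.

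\section{Proof of Theorem \ref{thm:region}}\label{app:region}

\emph{Achievability:} Fix $\lambda$. Use the layer $([L],k)$ at rate $\beta_k$ for each $k$. In addition, for each $k>N$, let $j$ attain the minimum that defines $g_{k-N}$, and let $S$ be a set of $L-j$ encoders with the smallest weights. Use the layer $(S,k-j)$, which has level $k$, at rate $(\hat\mu_k-\hat\mu_{k-1})/(k-N-j)$.

For $|A|\le N<k$ we obtain
\[
u_k(A)\ge\sum_{N<i\le k}(i-N)\beta_i+\hat\mu_k\ge\mu_k ,
\]
and $\mu_k=0$ for $k\le N$. For $|A|=t<k$ we obtain $u_k(A)\ge\beta_{t+1}$. So all demands are met, and $\sum_l\lambda_lR_l$ equals the right side of \eqref{eq:region}.

The set $\Rlay$ is a polyhedron that is closed under increasing any rate. It is therefore the intersection of its supporting half-spaces with $\lambda\ge0$. Hence every tuple satisfying \eqref{eq:region} for all $\lambda\ge0$ lies in $\Rlay$.

\emph{Converse:} We keep the notation of Appendix~\ref{app:conv}. By continuity, we may assume that all $\lambda_l>0$. The first step removes the layers forced by the sharp pairs.

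\begin{lemma}\label{lem:peel}
For $0\le k\le L$, the function $\phi_k(A)=f_k(A)-\sum_{j>k}\beta_j\min\{|A|,j\}$ is a polymatroid.
\end{lemma}
\begin{proof}
It suffices to check the elemental inequalities \cite{Yeung}:
\[
\phi_k(l|A)-\phi_k(l|A\cup l')\ge0\quad\text{for distinct }l,l'\notin A,\qquad \phi_k(l|A)\ge0\quad\text{for }A=[L]\setminus l .
\]
Put $j=|A|+1$. If $j\le k$, each left side equals the corresponding expression for $f_k$, which is nonnegative. If $j>k$, it equals that expression minus $\beta_j$, and by \eqref{eq:agree} we may replace $f_k$ by $f$ in it. Now \eqref{eq:key} gives
\[
\beta_j\le b_{j-1,j}\le f(l|A)-f_j(l|A).
\]
For the first inequality, use $f_j(l|A)\ge f_j(l|A\cup l')=f(l|A\cup l')$, again by \eqref{eq:agree}. For the second, use $f_j(l|A)\ge0$.
\end{proof}

Let $|A|=N$. The pair $(\cI,N)$ gives $f_k(A)=f(A)$ for all $k$. Together with \eqref{eq:p2}, this yields
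\begin{equation}\label{eq:drop}
\phi_0(B|A)-\phi_k(B|A)=\tilde\mu_k\qquad\text{for }B\supseteq A,\ |B|\ge k\ge N .
\end{equation}
Also $\phi_N=\phi_0$, because no message has level $N$ or less.

The next lemma is a form of the subset entropy inequality of Yeung and Zhang \cite{YZ}; see also \cite{JML}. We include a proof because the $\phi_k$ need not be entropy functions.

\begin{lemma}\label{lem:chain}
There is a random chain $D_1\subset\cdots\subset D_L=[L]$ with $|D_d|=d$ such that $g_1\Pr(D_1=\{l\})=\lambda_l$ and, for every polymatroid $\psi$ and every $d<L$,
\[
g_d\,\mE\big[\psi(D_d)\mid D_{d+1},\ldots,D_L\big]\ge g_{d+1}\,\psi(D_{d+1}).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:g}, the $g_d$ are positive and nonincreasing, and $g_1=\Lambda_0$. Moreover,
\[
\sum_l\min\{\lambda_l,g_d\}=\min_{0\le j\le L}(jg_d+\Lambda_j)=d\,g_d .
\]
So the numbers $p_d(l)=\min\{\lambda_l/g_d,1\}$ sum to $d$ over $l$ and are nondecreasing in $d$. In particular, $p_L(l)=1$, and $p_1(l)=\lambda_l/g_1$.

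We build the chain downward so that $\Pr(l\in D_d)=p_d(l)$. Given $D_{d+1}$, delete one of its elements, choosing $l$ with probability $\theta_l=1-p_d(l)/p_{d+1}(l)$. To see that these probabilities sum to one, note that each $l$ with $p_{d+1}(l)=1$ lies in $D_{d+1}$ almost surely. Every other $l$ has the same value $\theta_l=1-g_{d+1}/g_d$. Hence $\sum_{l\in D_{d+1}}\theta_l$ is almost surely constant, and its mean is $\sum_l(p_{d+1}(l)-p_d(l))=1$. The set $D_d$ then has the required marginals.

Each element of $D_{d+1}$ survives with probability $p_d(l)/p_{d+1}(l)\ge g_{d+1}/g_d$. By the chain rule and submodularity,
\[
\psi(D_d)\ge\sum_{l\in D_d}\psi\big(l\,\big|\,D_{d+1}\cap\{1,\ldots,l-1\}\big).
\]
Taking the conditional expectation proves the inequality.
\end{proof}

Let $A=[L]\setminus D_{L-N}$. For $N<k\le L$, define
\[
\Phi_k(\psi)=g_{k-N}\,\mE\,\psi(D_{k-N}|A).
\]
The set $A\cup D_{k-N}$ has size $k$. For $d<L-N$, the set $A$ is determined by $D_{d+1},\ldots,D_L$. Applying Lemma~\ref{lem:chain} to the polymatroid $\psi(\cdot|A)$ therefore gives
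\begin{equation}\label{eq:mono}
\sum_l\lambda_l\psi(l)\ge\Phi_{N+1}(\psi)\ge\cdots\ge\Phi_L(\psi)\ge0 .
\end{equation}

Let $k_0=N$, and let $k_1<\cdots<k_r$ be the levels at which $\hat\mu_k$ strictly increases. Then $\tilde\mu_{k_i}=\hat\mu_{k_i}$, and \eqref{eq:drop} gives
\[
\Phi_{k_i}(\phi_{k_{i-1}})=g_{k_i-N}\,(\hat\mu_{k_i}-\hat\mu_{k_{i-1}})+\Phi_{k_i}(\phi_{k_i}).
\]
By Lemma~\ref{lem:peel} and \eqref{eq:mono}, the last term is at least $\Phi_{k_{i+1}}(\phi_{k_i})$ for $i<r$, and is nonnegative for $i=r$. So the terms cancel between consecutive levels, and
\[
\sum_l\lambda_l\phi_0(l)\ge\sum_{i=1}^rg_{k_i-N}\,(\hat\mu_{k_i}-\hat\mu_{k_{i-1}})=\sum_{k=N+1}^Lg_{k-N}\,(\hat\mu_k-\hat\mu_{k-1}).
\]
Finally, $\phi_0(l)\le R_l-\sum_k\beta_k$ by \eqref{eq:p1}. This proves \eqref{eq:region}.

\section{Proofs of Propositions \ref{prop:three} and \ref{prop:four}}\label{app:props}

\emph{Proposition \ref{prop:three}:} We use the known decomposition of a polymatroid on three elements \cite{HRSV}. Take $f$ from Appendix~\ref{app:conv}. For $\{a,b,c\}=[3]$, put
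\[
\epsilon_a=f(a|\{b,c\}),\qquad \iota_c=f(a|c)-f(a|\{b,c\}),\qquad \tau=f(a)-f(a|b)-\iota_c .
\]
The number $\iota_c$ is symmetric in $a,b$, and $\tau$ is symmetric in $a,b,c$. These seven numbers determine $f$. With $\iota=\min_c\iota_c$, set
\[
x_{\{a\},1}=\epsilon_a,\qquad x_{\{a,b\},1}=\iota_c-\iota,\qquad x_{[3],2}=\iota,\qquad x_{[3],1}=\tau+\iota ,
\]
and use no other layers. These four kinds of layer have levels $3,2,2,1$. All the rates are nonnegative, since $\tau+\iota=\min_{a\ne b}[f(a)-f(a|b)]$. Comparing the seven numbers on both sides shows that
\[
f(A)=\sum_{(S,d)}x_{S,d}\min\{d,|A\cap S|\}.
\]
In particular, the rate conditions in \eqref{eq:lay} hold. It remains to check the demands.

At level 3, $u_3(A)=f([3]|A)\ge b_{t,3}$ by \eqref{eq:key}. At level 2, submodularity and \eqref{eq:agree} give $f_2([3]|A)\ge\sum_{l\notin A}\epsilon_l$. So, by \eqref{eq:key},
\[
u_2(A)=f([3]|A)-\sum_{l\notin A}\epsilon_l\ge f([3]|A)-f_2([3]|A)\ge b_{t,2}.
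\]
At level 1, \eqref{eq:p2} and \eqref{eq:agree} give $f(a)-f(a|b)=\mu_1+f_1(a)-f_1(a|b)\ge\mu_1$. Hence $u_1(\emptyset)=\tau+\iota\ge b_{0,1}$.

\emph{Proposition \ref{prop:four}:} In the code \eqref{eq:code4}, any two shares give $M_2$. Any three include $W_1$ or $W_2$, and so give $M_3$. All four give $M_4$. Each single share is independent of $M_3$. Only $W_4$ involves $M_4$, and there it is masked by $K$ unless $W_3$ is also seen. The pair $(W_3,W_4)$ reveals $(M_2,K,M_3+M_4)$, which is independent of $M_4$. Hence $(1,1,2,2)\in\cR$.

For a point of $\Rlay$, the demands give
\begin{equation}\label{eq:nine}
3u_2(\emptyset)+2u_3(\{3\})+4u_4(\{3,4\})\ge9 .
\end{equation}
Consider a layer $(S,d)$ of level $\kappa$, and let $v=|S\cap\{1,2\}|\le2$. Since $d=\kappa-4+|S|$,
\[
d\le\kappa-2+v,\qquad d-|S\cap\{3\}|\le\kappa-3+v,\qquad d-|S\cap\{3,4\}|=\kappa-4+v .
\]
So the coefficient of $x_{S,d}$ in \eqref{eq:nine} is $4v$ if $\kappa=4$, at most $2v+4(v-1)^+$ if $\kappa=3$, and at most $3v+2(v-1)^+$ if $\kappa\le2$. In each case it is at most $4v$. Therefore $4(R_1+R_2)\ge9$.

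For $L>4$, add $L-4$ encoders of rate zero, raise the level of every message by $L-4$, and keep the secrecy thresholds. The same code works. No layer of positive rate can include a new encoder, so the level of every usable layer also rises by $L-4$. The same bound then shows that $(1,1,2,2,0,\ldots,0)\notin\Rlay$.

\end{document}
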